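\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\Uf}{\mathsf{Uf}(\omega)}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\res}{{\restriction}}

\title{Definable Instances of Compactness Principles Weaker Than $\BPI$ Can Be Solved Without Nonprincipal Ultrafilters over $\mathbb N$}
\author{Claude}
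\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many consequences of the Boolean prime ideal theorem ($\BPI$) say that a system of constraints has a solution whenever its finite subsystems do. Prelinearization of preorders is one example. We determine which principles of this form need a nonprincipal ultrafilter over $\omega$ for their definable instances, allowing the solutions to be specified by any countable universal theory. We isolate the class of \emph{hard} problems. For a hard problem the compactness principle is equivalent to $\BPI$, one Borel instance already yields an ultrafilter, and the finite version is NP-hard. For all other constructibly coded problems, every instance in $L(\RR)$ to which the principle applies is solvable in a single model of $\ZF+\DC$ with no nonprincipal ultrafilter over $\omega$. In particular, every projective preorder has a classwise prelinearization in that model. No large cardinals are used.
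\end{abstract}

\section{Introduction}

A large share of the uses of choice in mathematics are compactness arguments: one solves each finite part of a problem and takes a limit along an ultrafilter. Whether the ultrafilter can be recovered from the solution depends on the problem. Compactness for $3$-colorings of graphs is equivalent to $\BPI$~\cite{lauchli}, while the order extension principle is strictly weaker~\cite{felgner-truss}. K\'atay, T\'oth and Vidny\'anszky~\cite{ktv} located the dividing line for constraint satisfaction problems over finite templates, and Bodor~\cite{bodor} found further equivalents of $\BPI$ among promise problems.

Being weaker than $\BPI$ does not, on its face, prevent a principle from implying $\Uf$, the existence of a nonprincipal ultrafilter over $\omega$. Independence from $\Uf$ has been established one principle at a time, for instance by Pincus and Solovay~\cite{pincus-solovay} for the Hahn--Banach theorem and by Larson and Zapletal~\cite{gst} for many problems on Polish spaces.

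Social choice theory gives the question a concrete meaning. An anonymous Paretian welfare order is a prelinearization of a Borel preorder, and a nonprincipal ultrafilter is a nondictatorial Arrovian voting rule~\cite{fs-economics}. Fatalini and Serafin~\cite{fs} proved that \emph{funicular} Borel preorders can be prelinearized in models of $\ZF+\DC+\neg\Uf$. They asked for which analytic preorders a prelinearization implies $\Uf$~\cite[Question~1]{fs}. Kowalczyk and Zapletal~\cite{kz} used a similar interpolation property to complete $K_\sigma$ propositional theories without adding a Vitali set, and Zapletal~\cite{zapletal} then obtained all of $\BPI$ with $\DC$ and no Vitali set. These last two models satisfy $\Uf$.

In this paper we answer the question about $\Uf$ for constraint problems in general, where the solutions are the models of an arbitrary universal theory (Definition~\ref{def:problem}). Templates may be finite or infinite, and promise problems are included. The answer is given by an arithmetic property that we call \emph{hardness} (Definition~\ref{def:hard}).
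\begin{itemize}
\item If a problem is hard, then its compactness principle is equivalent to $\BPI$, the solvability of one of its Borel instances is equivalent to $\Uf$, and its finite version is NP-hard (Theorem~\ref{thm:hard}).
\item There is one model of $\ZF+\DC+\neg\Uf$ in which, for every constructible problem that is not hard, the compactness principle holds for all instances in $L(\RR)$ (Theorem~\ref{thm:main}).
\end{itemize}
Thus a compactness principle whose definable instances need even one ultrafilter over $\omega$ is already the full prime ideal theorem (Corollary~\ref{cor:law}). Any proof that such a principle is weaker than $\BPI$ now shows that its definable instances do not imply $\Uf$ over $\ZF+\DC$. If $\mathrm P\ne\mathrm{NP}$, so does any polynomial-time algorithm for the finite instances. In particular, the answer to the question of Fatalini and Serafin is that there is no such preorder (Corollary~\ref{cor:applications}). The model is only claimed to solve the instances which lie in its $L(\RR)$.

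As in~\cite{bcswy} and~\cite[Section~5]{fs}, we use a $\sigma$-closed forcing over a Cohen extension of $L$. Since no interpolation property is assumed, two problems have to be solved:
\begin{enumerate}
\item find partial solutions which can always be extended, and
\item arrange that several copies of a partial solution remain compatible in a position where copies of an ultrafilter could not be.
\end{enumerate}
These are dealt with in Lemma~\ref{lem:coherent} and Theorem~\ref{thm:no-uf}. Our conditions are ultrafilters on a set of finite approximations to a generic real, and a structural Ramsey theorem attaches coherent solutions to the approximations.

Section~\ref{sec:hard} treats hard problems. Sections~\ref{sec:forcing} and~\ref{sec:no-uf} build the model, and the construction uses only Proposition~\ref{prop:symmetric} and the definitions from Section~\ref{sec:hard}.

\section{Preliminaries}

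\subsection{Constraint problems}

Fix a countable relational language containing a binary symbol $\approx$. An \emph{instance} is a set $X$ of variables together with a set of \emph{constraints}, which are expressions $R(x_1,\dots,x_r)$ with $R$ a relation symbol and $x_j\in X$. The constraints $x\approx x$ are always included. An instance is \emph{finite} if it has finitely many variables and constraints. A \emph{homomorphism} is a map of variables which takes constraints to constraints.

Let $T$ be a set of universal sentences without equality, including those which say that $\approx$ is a congruence. A \emph{solution} of $X$ is a model of $T$ with universe $X$ in which all constraints hold. Solutions pull back along homomorphisms.

\begin{dfn}\label{def:problem}
A \emph{problem} is a pair $K=(T,\cC)$, where $T$ is as above and $\cC$ is a class of finite solvable instances. We require that $\cC$ has a nonempty member, is closed under finite disjoint unions, and contains every finite instance which has a homomorphism to one of its members. An instance is \emph{admissible} if all its finite subinstances lie in $\cC$. The \emph{compactness principle} $\Comp(K)$ states that every admissible instance has a solution.
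\end{dfn}

A problem is coded by a real, and $\Comp(K)$ follows from $\BPI$ by propositional compactness. Here are some examples.
\begin{itemize}
\item The \emph{order problem}. Here $T$ says that $\lesssim$ is a total preorder, $\approx$ is its equivalence relation and $\not\approx$ is the complement of $\approx$. The class $\cC$ consists of all finite solvable instances. A preorder $\sqsubseteq$ gives an admissible instance, with $x\lesssim y$ for $x\sqsubseteq y$ and $x\not\approx y$ for inequivalent $x,y$. Its solutions are the \emph{classwise prelinearizations} of~\cite{fs}, that is, the total preorders which extend $\sqsubseteq$ and have the same equivalence classes.
\item The problem of a relational structure $D$, called a \emph{template}. Here $T$ is the universal theory of $D$, with $\approx$ in place of equality, and $\cC$ consists of the finite instances which map to $D$. \emph{Linear inequalities} are the case of $\mathbb Q$ with all relations given by a rational linear equation or inequality, strict or not. For finite $D$ we add a unary predicate for each element, not to be used in members of $\cC$, so that a solution is just a homomorphism to $D$.
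\item \emph{Promise problems}, where $\cC$ comes from a template $D$ and $T$ from a template to which $D$ maps.
\end{itemize}

\subsection{Cohen forcing}

Let $g$ be generic over $L$ for the finite-support product of $\omega_1$ Cohen forcings, and let $W=L(\RR)^{L[g]}$. This is a model of $\ZF+\DC$ in which every set is definable from a real and an ordinal.

By a \emph{space} we mean a nonempty Polish space coded in $L$, with a fixed countable base in $L$. Its points are treated as reals. A point is \emph{generic over} $L[z]$ if it belongs to all dense open sets coded in $L[z]$, and \emph{generic} means generic over $L$. If $c$ is generic, each point of a space which lies in $L[c]$ is the image of $c$ under a Borel map coded in $L$.

For every real $z$, the model $L[g]$ is an extension of $L[z]$ by $\omega_1$ Cohen reals (see~\cite[Section~2.3]{fs}). We use the following standard facts, which hold in $W$ for all reals $z,z'$.
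\begin{enumerate}[(C1)]
\item A subset of $L[z]$ which is definable from parameters in $L[z]$ belongs to $L[z]$.
\item The points generic over $L[z]$ are dense in every space. If a formula with parameters in $L[z]$ holds of one such point $y$, it holds of all such points in some basic neighborhood of $y$.
\item There is a generic $d\in2^\omega$ such that for each real $c\in L[z]$ we have $L[d]=L[c,e]$ for some $e\in2^\omega$ generic over $L[c]$.
\item Suppose that $z\in L[z']$, that $y$ is generic over $L[z']$, and that $e\in 2^\omega\cap L[z,y]$ is generic over $L[z]$. Then $e$ is generic over $L[z']$.
\end{enumerate}
The first two follow from homogeneity. For (C3), take $L[d]=L[g\res(\alpha+1)]$ where $z\in L[g\res\alpha]$. For (C4), a name over a countable poset is forced to be a Cohen real exactly when, below each condition, its possible initial segments include all extensions of some word. This property is absolute.

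\subsection{Ramsey theory}

A \emph{system} is a finite linearly ordered set with a family of $8$-element subsets, called \emph{blocks}, any two of which share at most one point. An embedding of systems, preserving order and blocks, is \emph{strong} if every block which is not the image of a block meets the range in at most one point. We need the case $(r,t)=(8,2)$ of the Ramsey theorem for partial Steiner $(r,t)$-systems.

\begin{thm}[Bhat, Ne\v set\v ril, Reiher and R\"odl~\cite{bnrr}]\label{thm:ramsey}
For all systems $S,U$ and every $n\ge1$ there is a system $\Sigma$ with the following property. Whenever the strong embeddings of $S$ into $\Sigma$ are colored with $n$ colors, there is a strongly embedded copy of $U$ such that all strong embeddings of $S$ into this copy have the same color.
\end{thm}

By iteration, the same holds for finitely many systems $S$ and colorings at once.

\section{Hard problems}\label{sec:hard}

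A \emph{hypergraph} is a nonempty set $Y$ with a ternary relation $E$. A coloring of a subset of $Y$ is \emph{proper} if no triple of $E$ inside that subset is monochromatic. The following is a version of the long code construction used for promise problems~\cite{bbko}.

\begin{dfn}
Let $K=(T,\cC)$ be a problem, $X\in\cC$, $k\in\omega$, and let $Y$ be a hypergraph. The variables of the instance $I_k(X,Y)$ are the pairs $(\bar y,\xi)$ with $\bar y\in Y^n$ and $\xi\colon2^n\to X$ for some $n\le k$. For $R$ a symbol occurring in $X$, we make $R((\bar y_1,\xi_1),\dots,(\bar y_r,\xi_r))$ a constraint if and only if
\[ R\big(\xi_1(\chi\circ\bar y_1),\dots,\xi_r(\chi\circ\bar y_r)\big) \]
is a constraint of $X$ for every proper $2$-coloring $\chi$ of the set of entries of $\bar y_1,\dots,\bar y_r$.
\end{dfn}

A proper $2$-coloring $\chi$ of $Y$ gives a homomorphism $(\bar y,\xi)\mapsto\xi(\chi\circ\bar y)$ to $X$. Hence $I_k(X,Y)$ is admissible whenever all finite subsets of $Y$ have proper $2$-colorings.

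A solution of $I_k(X,Y)$ can be viewed as a family of relations on $Y$, one for each choice of a symbol $R$ and of $\xi_1,\dots,\xi_r$. We call $Y$ with such relations an \emph{$(X,k)$-solved hypergraph}. These structures are axiomatized by a first-order theory.

\begin{dfn}\label{def:hard}
The problem $K$ is \emph{hard} if there are $X\in\cC$, $k\in\omega$ and a finite set $\Delta$ of first-order formulas $\varphi(v,\bar z)$ with the following property. In every $(X,k)$-solved hypergraph there is a tuple $\bar z$ such that coloring each vertex by its $\Delta$-type over $\bar z$ is proper.
\end{dfn}

By the completeness theorem, hardness is arithmetic in the code of $K$, and so it is absolute.

\subsection{Hard problems yield ultrafilters}

For a Boolean algebra $B$ with $0\ne1$, let $Y_B$ be the hypergraph on $B$ whose triples are those with meet $0$ and join $1$. A finite subset is properly $2$-colored by any atom of the subalgebra it generates.

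The next lemma is a version for a single algebra of Bodor's theorem that compactness for $2$- versus $c$-colorings of hypergraphs implies $\BPI$~\cite{bodor}. The topological argument adapts the avoiding sets of Dinur, Regev and Smyth~\cite{drs} and Wrochna~\cite{wrochna}. The Claim plays the part of the gap theorem of Barto and Kozik~\cite{bk-gap}.

\begin{lemma}[$\ZF$]\label{lem:coloring}
If $Y_B$ has a proper coloring with finitely many colors, then $B$ has an ultrafilter.
\end{lemma}

\begin{proof}
Suppose that there is a proper coloring with $c$ colors and no ultrafilter. The letter $A$ ranges over finite subalgebras of $B$. Call $\mathcal Z\subseteq B$ \emph{thin} if there is $d$ such that, for every $A$, some member of $\mathcal Z$ lies below a join of at most $d$ atoms of $A$. It is enough that this hold for cofinally many $A$.

\begin{claim}
Any thin sets $\mathcal Z_1,\dots,\mathcal Z_r$, not necessarily distinct, have pairwise disjoint representatives.
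\end{claim}

\begin{claimproof}
We use a choice-free remark about directed inverse systems of nonempty finite sets. Replacing each set by the intersection of the images of the later ones gives a system of nonempty sets and surjections. If the sizes are bounded, the surjections are eventually bijective, so there is a thread.

Let $d$ work for all $\mathcal Z_j$, and fix $j$. For each $A$ consider the sets of at most $d$ atoms whose join is above a member of $\mathcal Z_j$. These families form an inverse system under projection of atoms. Let $(\mathcal T_A)$ be the associated surjective system. Let $h_A\le\infty$ be the least size of a set of atoms meeting every member of $\mathcal T_A$. By surjectivity, $h_A$ is nondecreasing in $A$.

Suppose that $h_A$ is bounded, so that it is eventually equal to some $h\ge1$. From then on, minimum hitting sets project to minimum hitting sets. There are at most $d^h$ of them in each $A$, since each is found by choosing $h$ times an element of the first member of $\mathcal T_A$ not yet hit. The atoms occurring in them therefore form an inverse system of nonempty sets of bounded size. A thread determines an ultrafilter, a contradiction.

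So there is one $A$ at which $h_A>rd$ for every $j$. We can now choose pairwise disjoint sets of atoms, one from each of the $r$ families, greedily.
\end{claimproof}

Say that $z\in B$ \emph{excludes} the color $i$ if there is $z'\le z$ such that no $a$ with $a\wedge z=z'$ has color $i$. Let $J$ be the set of colors $i$ for which the set of elements excluding $i$ is thin. Apply the Claim to $c$ copies of each of these thin sets and take joins. We get pairwise disjoint $z_1,\dots,z_c$ and $e\in B$ such that any element agreeing with $e$ on some $z_j$ has color outside $J$.

Let $A$ contain $e,z_1,\dots,z_c$. Identify its atoms with consecutive subintervals of $[0,1]$ so that each $z_j$ is an interval. A point $u$ of the sphere $S^{c-1}$ defines a step function on $[0,1]$, whose $l$-th step has length $u_l^2$ and value $\operatorname{sgn}u_l$. Call an atom positive or negative if the function has that sign almost everywhere on it, and split otherwise. Let $U_i$ be the set of $u$ for which some element of color $i$ agrees with $e$ on the positive atoms and with $\neg e$ on the negative ones. The sets $U_i$ cover the sphere. They are open, since a small change of $u$ creates no new positive or negative atoms. By the Lyusternik--Shnirel'man theorem, which needs no choice, one of these $c$ sets $U_i$ contains a pair $u,-u$.

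Let $a$ and $b$ be the corresponding elements of color $i$, and let $z$ be the join of the split atoms. There are fewer than $c$ sign changes, so fewer than $c$ atoms are split and some $z_j$ has constant sign. One of $a,b$ agrees with $e$ on this $z_j$, whence $i\notin J$. Outside $z$ we have $b=\neg a$. Thus every element agreeing with $\neg a$ on $z$ forms a triple of $Y_B$ with $a$ and $b$, and so $z$ excludes $i$.

One color $i\notin J$ arises in this way for cofinally many $A$. The elements excluding it form a thin set, contrary to the definition of $J$.
\end{proof}

\begin{thm}[$\ZF$]\label{thm:hard}
Let $K=(T,\cC)$ be hard.
\begin{enumerate}
\item $\Comp(K)$ is equivalent to $\BPI$.
\item There is an admissible Borel instance which has a solution if and only if $\Uf$ holds.
\item It is NP-hard to distinguish members of $\cC$ from finite unsolvable instances.
\end{enumerate}
\end{thm}

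\begin{proof}
Let $X,k,\Delta$ witness hardness and put $c=2^{|\Delta|+1}$. If $I_k(X,Y)$ is solvable then $Y$ has a proper $c$-coloring.

(1) For each Boolean algebra $B$ with $0\neq1$, the instance $I_k(X,Y_B)$ is admissible. Apply Lemma~\ref{lem:coloring}.

(2) Let $Y=2^\omega$, where $(x,y,z)\in E$ if $x(n)=y(n)=z(n)$ for only finitely many $n$. Evaluation at a large integer properly colors any finite subset, so the Borel instance $I_k(X,Y)$ is admissible. A nonprincipal ultrafilter gives a proper $2$-coloring of $Y$, and hence a solution. Conversely, a solution gives a proper $c$-coloring of $Y$. Assigning to each class modulo finite the least color occurring in it properly colors $Y_B$ for $B=\mathcal P(\omega)/\mathrm{fin}$. Apply Lemma~\ref{lem:coloring} again.

(3) For every $c\ge2$ it is NP-hard to distinguish $2$-colorable $3$-uniform hypergraphs from those which are not $c$-colorable~\cite{drs}. The map $Y\mapsto I_k(X,Y)$ is a polynomial-time reduction from this problem.
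\end{proof}

\subsection{Problems which are not hard}

An automorphism $\gamma$ of $Y$ acts on $I_k(X,Y)$ by $\gamma(\bar y,\xi)=(\gamma\circ\bar y,\xi)$.

\begin{prop}[$\mathsf{ZFC}$]\label{prop:symmetric}
There are a hypergraph $(Y,E)$ and a group $G$ of its automorphisms such that:
\begin{enumerate}[(S1)]
\item for every finite $Y_0\subseteq Y$, some triple of $E$ lies in a single orbit of the pointwise stabilizer of $Y_0$ in $G$;
\item for every problem $(T,\cC)$ which is not hard, every $X\in\cC$ and every $k$, the instance $I_k(X,Y)$ has a $G$-invariant solution.
\end{enumerate}
\end{prop}

\begin{proof}
First fix one problem $K$ which is not hard. Consider the theory of hypergraphs which are $(X,k)$-solved for all $X\in\cC$, up to isomorphism, and all $k$, with separate relations for each pair $(X,k)$. For every finite set $\Delta$ of formulas add the axiom that, for all $\bar z$, there is a triple in $E$ whose entries have the same $\Delta$-type over $\bar z$.

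A finite part of this theory mentions finitely many pairs $(X_j,k_j)$ and sets $\Delta_j$. Let $X$ be the disjoint union of the $X_j$, let $k=\max k_j$, and let $\Delta=\bigcup\Delta_j$. A solution of $I_k(X,Y)$ restricts to solutions of the $I_{k_j}(X_j,Y)$. Since $X,k,\Delta$ do not witness hardness, the finite part has a model. So the whole theory has an $\aleph_0$-saturated, strongly $\aleph_0$-homogeneous model $Y_K$. Let $G_K$ be its automorphism group. Then (S2) holds for $K$. By saturation, over any finite set there is a triple in $E$ whose entries have the same complete type, and (S1) follows by homogeneity.

Now let $Y=\prod_KY_K$, with $E$ defined coordinatewise, and let $G=\prod_KG_K$. Property (S1) is inherited. Each projection induces an equivariant homomorphism $I_k(X,Y)\to I_k(X,Y_K)$, which gives (S2).
\end{proof}

\begin{prop}\label{prop:examples}
The order problem and the problem of linear inequalities are not hard. The problem of a finite template $D$ in a finite language is hard if and only if $D$ has no cyclic polymorphism of arity at least $2$.
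\end{prop}

\begin{proof}
By Theorem~\ref{thm:hard} and absoluteness, $K$ is not hard if $\Comp(K)+\neg\BPI$ holds in some symmetric extension or permutation model. (The proofs above are valid in the presence of atoms.)

Given an admissible instance of the order problem, form the preorder generated by its $\lesssim$- and $\approx$-constraints. No $\not\approx$-constraint joins equivalent points, so any linear extension of the quotient gives a solution. Thus the compactness principle follows from the order extension principle, and the model of Felgner and Truss~\cite{felgner-truss} applies.

For linear inequalities, work in the second Fraenkel model~\cite{jech-ac}, where the atoms form a sequence of pairs with no choice function. Let $B$ be generated by these atoms, freely except that the members of each pair are complementary. Then $B$ has no ultrafilter, but it carries the uniform probability measure, which has rational values. Given a homomorphism $h\colon X\to\mathbb Q$, send $(\bar y,\xi)$ to the expected value of $h(\xi(\chi\circ\bar y))$, where $\chi$ is the coloring given by a random atom of a finite subalgebra containing $\bar y$. By convexity this solves $I_k(X,Y_B)$. Hardness would contradict Lemma~\ref{lem:coloring}.

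If $D$ has a cyclic polymorphism, use the model of~\cite{ktv}. If it has none, then its polymorphisms satisfy no nontrivial minor condition (\cite{bk-cyclic}; see~\cite[Section~2]{bodor}). Let $f\colon I_3(D,Y)\to D$ be a solution, and color $y\in Y$ by the binary operation $\xi\mapsto f(y,\xi)$. For $\bar y\in E$, the value $f(\bar y,\xi)$ depends only on the values of $\xi$ at the six nonconstant triples, and this defines a $6$-ary polymorphism. Its minors along the three coordinate projections are the colors of the entries of $\bar y$. No projection has these three minors equal, so they are not all equal. Hence the coloring is proper and the problem is hard.
\end{proof}

\section{Forcing solutions over the Cohen model}\label{sec:forcing}

From now on we work in $W$. Fix $(Y,E)$ and $G$ given by Proposition~\ref{prop:symmetric} in $L$.

\subsection{Forests and approximations}

For systems $S\subseteq S'$, write $S\le S'$ if $S'$ arises from $S$ in finitely many steps, each of which adds either an isolated point or a block with one old and seven new points. New points may be placed anywhere in the order. In this case the inclusion is a strong embedding. A \emph{forest} is a system $S$ with $\emptyset\le S$.

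The \emph{pairs} of a block $a_1<\dots<a_8$ are $\{a_1,a_2\}$, $\{a_3,a_4\}$, $\{a_5,a_6\}$ and $\{a_7,a_8\}$. We use three kinds of maps on a system $S$.
\begin{itemize}
\item A map $S\to2$ is \emph{proper} if it is constant on no block.
\item A \emph{pattern} is a map $\varepsilon\colon S\to2$ which is constant on each pair and nonconstant on the first six points of each block.
\item A \emph{marking} is a map $\beta\colon S\to Y$ which is constant on each pair and satisfies $(\beta(a_1),\beta(a_3),\beta(a_5))\in E$ for each block.
\end{itemize}
Every forest has a pattern. If $\beta$ is a marking and $\chi$ is a proper $2$-coloring of its range, then $\chi\circ\beta$ is a pattern.

For a forest $S$, let $\Omega_S$ be the space of sequences $\eta=(\eta_n)_{n\in\omega}$ of maps $S\to2$, all but finitely many of which are proper. A basic open set prescribes $\eta_n$ for $n<m$ and requires $\eta_n$ to be proper for $n\ge m$. Each $a\in S$ carries the real $\eta^a\colon n\mapsto\eta_n(a)$.

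If $S\le S'$, then restriction to $S$ is the first projection of a product decomposition
\begin{equation}\label{eq:product}
\Omega_{S'}\cong\Omega_S\times\Xi .
\end{equation}
The space $\Xi$ has one factor for each step from $S$ to $S'$. For an isolated point, the factor records its real. For a block, it records the differences modulo $2$ between the seven new reals and the old one, and these form an arbitrary eventually nonzero sequence in $2^7$. In particular, restrictions of generic points are generic.

\begin{dfn}
An \emph{approximation} is a triple $o=(S,w,\beta)$, where $S$ is a forest, $w$ assigns a word $w_a\in2^{<\omega}$ to each $a\in S$, and $\beta$ is a marking. For a pattern $\varepsilon$ and $m\ge\max|w_a|$, let $N_m(o,\varepsilon)$ be the set of $\eta\in\Omega_S$ such that $\eta_n$ is proper for $n\ge m$ and, for every $a$, the word $\eta^a\res m$ is $w_a$ followed by copies of $\varepsilon(a)$.

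Let $\varphi$ be a formula with parameters in $L$. We say that $o$ \emph{guarantees} $\varphi(\eta)$ if there is $m$ such that $\varphi(\eta)$ holds for all patterns $\varepsilon$ and all generic $\eta\in N_m(o,\varepsilon)$.

A \emph{morphism} from $o$ to $o'=(S',w',\beta')$ is an isomorphism $i$ of $S$ onto some $S_0\le S'$ such that $w'\circ i=w$ and $\beta'\circ i=\gamma\circ\beta$ for some $\gamma\in G$.
\end{dfn}

The sets $N_m(o,\varepsilon)$ decrease with $m$, so the statements guaranteed by $o$ are closed under conjunction. Morphisms compose. If $i\colon o\to o'$ is a morphism and $o$ guarantees $\varphi(\eta)$, then $o'$ guarantees $\varphi(\eta\circ i)$, where $\eta\circ i=(\eta_n\circ i)_n$.

For a word $t$ and $b\in Y$, we write $o^{t,b}$ for the result of adding to $o$ a new largest isolated point with word $t$ and mark $b$. Its space is $\Omega_S\times2^\omega$.

\subsection{Coherent solutions}

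Let $K=(T,\cC)\in L$ be a problem which is not hard. Let $X$ be an admissible instance and $\Phi\colon\lambda\times2^\omega\to X$ a surjection, where $\lambda$ is an ordinal. Assume that $X$ and $\Phi$ are ordinal definable. A \emph{term} over a space $Z$ is a pair $\tau=(\alpha,y)$, where $\alpha<\lambda$ and $y\in L$ codes a Borel map $Z\to2^\omega$. Its value at $c\in Z$ is $\tau(c)=\Phi(\alpha,y(c))$.

\begin{lemma}\label{lem:coherent}
There is in $L$ an assignment, to each approximation $o=(S,w,\beta)$, of a model $F_o$ of $T$ on the set of terms over $\Omega_S$, such that:
\begin{enumerate}[(F1)]
\item if $o$ guarantees that $R(\tau_1(\eta),\dots,\tau_r(\eta))$ is a constraint of $X$, then $F_o\models R(\bar\tau)$;
\item if $i\colon o\to o'$ is a morphism and $o'$ guarantees $\tau'_j(\eta)=\tau_j(\eta\circ i)$ for all $j$, then $F_{o'}\models R(\bar\tau')$ if and only if $F_o\models R(\bar\tau)$.
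\end{enumerate}
\end{lemma}

The proof realizes the approximations inside a sparse Ramsey system, in the spirit of the sparse incomparability lemma (see~\cite{feder-vardi}).

\begin{proof}
The requirements form a propositional theory in the variables ``$F_o\models R(\bar\tau)$''. It belongs to $L$ by (C1). By compactness in $L$, it suffices to satisfy a given finite set of requirements, and we may do this in $W$. All approximations, terms and symbols below are among the finitely many that are mentioned.

Let $m$ exceed the lengths of all the words and witness all the guarantees involved. Let $U$ be the disjoint union of the forests, and let $k=|U|$. Take $\Sigma$ from Theorem~\ref{thm:ramsey} for $U$, with one coloring for each approximation, where the colors are the truth assignments to the propositional variables mentioned.

Call $\kappa\colon\Sigma\times2\to2$ a \emph{double column} if, for each block and each pattern $\varepsilon$ on that block, the map $a\mapsto\kappa(a,\varepsilon(a))$ is nonconstant on the block.

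\begin{claim}
Let $S$ be a forest strongly embedded in $\Sigma$, let $\varepsilon$ be a pattern on $S$, and let $\mu\colon S\to2$ be proper. Then some double column $\kappa$ has $\kappa(a,\varepsilon(a))=\mu(a)$ for all $a\in S$.
\end{claim}

\begin{claimproof}
By induction along the construction of $S$, choose $\nu\colon S\to2$ taking both values on each pair. Put
\[ \kappa(a,\varepsilon(a))=\mu(a),\qquad \kappa(a,1-\varepsilon(a))=\nu(a)\qquad(a\in S), \]
and $\kappa(a,l)=l$ for $a\notin S$. Let $\varepsilon'$ be a pattern on a block. If the block is not a block of $S$, then at most one of its points is in $S$. Since $\varepsilon'$ takes each value at least twice, the other points show both values. If it is a block of $S$ and $\varepsilon'$ agrees with $\varepsilon$, we see the values of $\mu$. Otherwise $\varepsilon'$ differs from $\varepsilon$ on a whole pair, where we see the two values of $\nu$.
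\end{claimproof}

Choose a generic point $(\kappa_n)_{n\in\omega}$ in the space of sequences of double columns. For $o=(S,w,\beta)$, a strong embedding $h\colon S\to\Sigma$ and a pattern $\varepsilon$ on $S$, let $\eta(o,h,\varepsilon)$ be the element of $N_m(o,\varepsilon)$ with
\[ \eta_n(a)=\kappa_n(h(a),\varepsilon(a))\qquad(n\ge m). \]
By the Claim, this formula defines a continuous open map of $(\kappa_n)_n$ onto $N_m(o,\varepsilon)$. So $\eta(o,h,\varepsilon)$ is generic.

Let $X_0$ be the finite subinstance of $X$ consisting of all values $\tau(\eta(o,h,\varepsilon))$ and all constraints among them in the symbols mentioned. Then $X_0\in\cC$, so by (S2) there is a $G$-invariant solution $f$ of $I_k(X_0,Y)$. Regard $\beta$ as a tuple, using the order of $S$, and define a variable of $I_k(X_0,Y)$ by
\[ [\tau,o,h]=(\beta,\xi),\qquad \xi(\varepsilon)=\tau(\eta(o,h,\varepsilon))\ \text{ for patterns }\varepsilon. \]
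The other values of $\xi$ are arbitrary.

For each $o$, color $h$ by the truth values in $f$ of the formulas $R([\tau_1,o,h],\dots,[\tau_r,o,h])$ corresponding to the propositional variables mentioned. Take a copy of $U$ on which all these colorings are constant. Use the constant values as the truth values of ``$F_o\models R(\bar\tau)$''.

The required instances of axioms of $T$ hold because $f\models T$. Under the hypothesis of (F1), $R(\bar\tau(\eta(o,h,\varepsilon)))$ is a constraint of $X_0$ for every pattern $\varepsilon$. Hence $R([\tau_1,o,h],\dots,[\tau_r,o,h])$ is a constraint of $I_k(X_0,Y)$, and it holds in $f$.

For (F2), let $\beta'\circ i=\gamma\circ\beta$, let $h'$ embed $S'$ strongly into the copy of $U$, and put $h=h'\circ i$. For every pattern $\varepsilon'$ on $S'$ we have
\[ \eta(o',h',\varepsilon')\circ i=\eta(o,h,\varepsilon'\circ i). \]
It follows that $[\tau'_j,o',h']\approx\gamma[\tau_j,o,h]$ is a constraint of $I_k(X_0,Y)$ for each $j$. Since $f$ is $G$-invariant and $\approx$ is a congruence in $f$, the two truth values agree.
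\end{proof}

\subsection{The forcing}

A \emph{chart} for a space $Z$ is a pair $(o,\iota)$, where $o$ is an approximation on a forest $S$ and $\iota\in L$ codes a Borel map $\Omega_S\to Z$, such that $o$ guarantees that $\iota(\eta)$ is generic and $L[\iota(\eta)]=L[\eta]$. A chart guarantees whatever its approximation does.

Let $\pi\colon Z'\to Z$ be a Borel map coded in $L$. A chart $(o',\iota')$ for $Z'$ \emph{$\pi$-extends} $(o,\iota)$ if there is a morphism $i\colon o\to o'$ such that $o'$ guarantees $\pi(\iota'(\eta))=\iota(\eta\circ i)$. For a set $A$ of charts, let $A^\pi$ be the set of $\pi$-extensions of members of $A$. By (C1), the set of charts for $Z$ and the relation of $\pi$-extension belong to $L$.

\begin{dfn}
A condition of $\PP$ is a pair $(c,u)$, where $c$ is a generic point of a specified space $Z$, and $u\in L[c]$ is an ultrafilter on the algebra of constructible sets of charts for $Z$. We require that for each basic neighborhood $O$ of $c$, $u$-most charts $(o,\iota)$ guarantee $\iota(\eta)\in O$.

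We set $(c',u')\le(c,u)$ if there is a Borel map $\pi$ coded in $L$ such that $\pi(c')=c$ and $A^\pi\in u'$ for all $A\in u$.
\end{dfn}

The relation $\le$ is reflexive and transitive. The empty approximation gives a condition on the one-point space. By (C2), every condition $(c,u)$ satisfies the following, for formulas $\varphi$ with parameters in $L$:
\begin{equation}\label{eq:los}
\text{if $\varphi(c)$ holds, then $u$-most charts $(o,\iota)$ guarantee $\varphi(\iota(\eta))$.}
\end{equation}
In particular, if $(c',u')\le(c,u)$, then every $\pi$ coded in $L$ with $\pi(c')=c$ is a witness. Also,
\begin{equation}\label{eq:down}
\text{if $A'\in u'$, then $u$-most charts have a $\pi$-extension in $A'$,}
\end{equation}
since otherwise there would be $A\in u$ with $A^\pi\cap A'=\emptyset$.

\begin{lemma}\label{lem:extend}
Let $(c,u)\in\PP$. Let $c'$ be a generic point with $L[c']=L[c,e]$ for some $e\in2^\omega$ generic over $L[c]$, and let $\pi(c')=c$ with $\pi$ coded in $L$.
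\begin{enumerate}
\item If $A\in u$ and $\varphi(c')$ holds, where $\varphi$ has parameters in $L$, then some $(o',\iota')\in A^\pi$ guarantees $\varphi(\iota'(\eta))$.
\item There is $u'$ with $(c',u')\le(c,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $c'=\theta(c,e)$ with $\theta$ Borel and coded in $L$. By (C2) there is a basic neighborhood $O\times[t]$ of $(c,e)$ such that, for all its generic points $(\tilde c,\tilde e)$, the point $\theta(\tilde c,\tilde e)$ is generic, generates $L[\tilde c,\tilde e]$, satisfies $\varphi$, and is sent to $\tilde c$ by $\pi$. Choose $(o,\iota)\in A$ guaranteeing $\iota(\eta)\in O$, and any $b\in Y$. Then $(o^{t,b},\theta\circ(\iota\times\mathrm{id}))$ is as required.

(2) By (1), the sets $A^\pi$ for $A\in u$, together with the sets of charts guaranteeing membership in a given basic neighborhood of $c'$, have the finite intersection property. Extend this family to an ultrafilter in $L[c']$.
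\end{proof}

By (C3) it follows that, for each real $z$, the conditions $(c,u)$ with $z\in L[c]$ are dense.

\begin{lemma}\label{lem:closed}
The forcing $\PP$ is $\sigma$-closed.
\end{lemma}

\begin{proof}
By (C1), a descending sequence $\langle(c_n,u_n)\rangle_{n\in\omega}$ lies in $L[z]$ for some real $z$. Take $d$ as in (C3), and choose in $L[d]$ maps $\pi_n$ coded in $L$ with $\pi_n(d)=c_n$. As in the last proof, it suffices to show the following: given $A_j\in u_j$ for $j\le n$ and a basic neighborhood $O$ of $d$, some chart in $\bigcap_{j\le n}A_j^{\pi_j}$ guarantees $\iota(\eta)\in O$.

Let $\pi_{jn}(c_n)=c_j$, and put $A=\bigcap_{j\le n}A_j^{\pi_{jn}}\in u_n$. Apply Lemma~\ref{lem:extend}(1) to $A$, $\pi_n$ and the statement that $d\in O$ and $\pi_j(d)=\pi_{jn}(\pi_n(d))$ for all $j\le n$.
\end{proof}

Let $H$ be $\PP$-generic over $W$. Since $W\models\DC$ and $\PP$ is $\sigma$-closed, $W[H]$ satisfies $\ZF+\DC$ and has the same reals as $W$. In particular $L(\RR)^{W[H]}=W$.

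\begin{prop}\label{prop:solve}
If $K\in L$ is not hard, then every admissible instance in $W$ has a solution in $W[H]$.
\end{prop}

\begin{proof}
Let $X$ be the disjoint union of all admissible instances in some $L_\delta(\RR)$ and one extra variable. It is enough to solve $X$. It is admissible and ordinal definable, and there is an ordinal definable surjection $\Phi\colon\lambda\times2^\omega\to X$, with the extra variable as default value. Let $F$ be given by Lemma~\ref{lem:coherent}.

Given $x_1,\dots,x_r\in X$, by density there are $(c,u)\in H$ and terms $\tau_j$ with $\tau_j(c)=x_j$. Declare that $R(\bar x)$ holds if
\[ F_o\models R(\tau_1\circ\iota,\dots,\tau_r\circ\iota)\quad\text{for $u$-most }(o,\iota). \]
To see that this is well defined, let $(c',u')\le(c,u)$ via $\pi$, and let $\tau'_j(c')=x_j$. Let $A\in u$ be a set on which the displayed truth value is constant. By~\eqref{eq:los}, $u'$-most charts $(o',\iota')$ lie in $A^\pi$ and guarantee $\tau_j'(\iota'(\eta))=\tau_j(\pi(\iota'(\eta)))$ for all $j$. By (F2) they give the same truth value. Since $H$ is a filter, the definition is independent of all choices.

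The constraints of $X$ hold by~\eqref{eq:los} and (F1). Each instance of an axiom of $T$ involves finitely many atomic formulas and is true in every $F_o$, so it holds as well.
\end{proof}

\section{Excluding the ultrafilter}\label{sec:no-uf}

\subsection{Amalgamation over a block}

The outline of the next proof is that of~\cite[Chapter~13]{gst} and~\cite[Section~5.1]{fs}: we find compatible conditions which put sets with finite intersection into the ultrafilter. Here compatibility comes from (S1).

\begin{thm}\label{thm:no-uf}
$W[H]\models\neg\Uf$.
\end{thm}

\begin{proof}
Suppose that $p_0=(c_0,u_0)$, on the space $Z_0$, forces that $\dot U$ is a nonprincipal ultrafilter over $\omega$. Strengthening $p_0$, we may assume that $\dot U$ is definable in $W$ from parameters in $L[c_0]$.

\medskip
\textbf{Step I:} We adjoin a real whose mark can be moved around a triple of $E$.

Working in $L$, choose for each approximation $o=(S,w,\beta)$ a triple $(b^o_1,b^o_2,b^o_3)\in E$ as in (S1) for the range of $\beta$. For a chart $a=(o,\iota)$ for $Z_0$ and a word $t$, put
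\[ a^t=(o^{t,b_1^o},\iota\times\mathrm{id}). \]
This is a chart for $Z_0\times2^\omega$. Let $x\in2^\omega$ be generic over $L[c_0]$, and let $\mathcal D$ be a nonprincipal ultrafilter over $\omega$ in the sense of $L[c_0,x]$. Define
\[ A\in u_1\iff\big\{n:\{a:a^{x\res n}\in A\}\in u_0\big\}\in\mathcal D. \]
Then $p_1=((c_0,x),u_1)$ is a condition below $p_0$.

Choose $l\in2$ and $q\le p_1$ forcing $x^{-1}(l)\in\dot U$. By (C3) and Lemma~\ref{lem:extend}, we may take $q=((c_0,x,e),u)$ with $e\in2^\omega$ generic over $L[c_0,x]$. Let $\rho$ be the projection which forgets the last coordinate. By~\eqref{eq:down} and the definition of $u_1$:
\begin{quote}
$(\dagger)$ for every $A\in u$ there are infinitely many $n$ such that, for $u_0$-most $a$, the chart $a^{x\res n}$ has a $\rho$-extension in $A$.
\end{quote}
Using the canonical well-order of $L[c_0,x,e]$, write $u=Q(x,e)$, where $Q$ is definable from $c_0$ and an ordinal. By (C2) there are words $s,t$ with the following property. For every $(x',e')\in[s]\times[t]$ generic over $L[c_0]$, the pair
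\[ q(x',e')=\big((c_0,x',e'),Q(x',e')\big) \]
is a condition below $p_0$, satisfies $(\dagger)$ with $x'$ in place of $x$, and forces $(x')^{-1}(l)\in\dot U$.

\medskip
\textbf{Step II:} We place eight copies of $q$ on a block.

Let $\Omega$ be the space of the forest consisting of one block. Its points are the tuples $\bar x=(x_1,\dots,x_8)$ of reals which all agree at only finitely many places. Take $(\bar x,\bar e)\in\Omega\times(2^\omega)^8$ generic over $L[c_0]$, with $x_j\in[s]$ and $e_j\in[t]$ for all $j$. By~\eqref{eq:product}, each $(x_j,e_j)$ is generic over $L[c_0]$. The set $\bigcap_jx_j^{-1}(l)$ is finite. So we reach a contradiction once we show that the conditions $q(x_j,e_j)$ have a common lower bound.

We look for a bound with the point $c^*=(c_0,\bar x,\bar e)$. Let $\pi_j$ be the projection sending $c^*$ to $(c_0,x_j,e_j)$. Fix sets $A_j\in Q(x_j,e_j)$ and a basic neighborhood $O$ of $c^*$. As in Lemma~\ref{lem:extend}(2), it suffices to find a chart in $\bigcap_jA_j^{\pi_j}$ which guarantees membership in $O$.

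Shrinking $O$, we may assume that
\[ O=O_0\times N\times\textstyle\prod_j[t_j], \]
where $N$ prescribes initial segments $s_j\supseteq s$ of a common length $n$ and requires properness from $n$ on, and $t_j\supseteq t$. By (C2) we may also assume that $A_j\in Q(x',e')$ for all $(x',e')\in[s_j]\times[t_j]$ generic over $L[c_0]$. This remains true when we discard the members of $A_j$ which do not guarantee that the last coordinate lies in $[t_j]$, and we do so.

Call a word $w$ \emph{good for $j$} if, for $u_0$-most $a$, the chart $a^w$ has a $\rho$-extension in $A_j$. Every word extending $s_j$ has an extension which is good for $j$: apply $(\dagger)$ to a generic pair in $[s_j]\times[t_j]$ whose first coordinate extends that word. For $j\le6$ choose $w_j\supseteq s_j$ good for $j$, and let $n'\ge n$ bound their lengths. Then choose
\[ w_7\supseteq s_7{}^\frown0^{\,n'-n}\quad\text{and}\quad w_8\supseteq s_8{}^\frown1^{\,n'-n} \]
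good for $7$ and for $8$, respectively.

Since $u_0$ is a filter, there is a single chart $a=(o,\iota)$ which guarantees $\iota(\eta)\in O_0$ and for which each $a^{w_j}$ has a $\rho$-extension $(o_j,\iota_j)\in A_j$.

\medskip
\textbf{Step III:} We amalgamate these eight charts.

Let $S$ and $S_j$ be the forests of $o$ and $o_j$. Rename points so that the morphisms are inclusions $S\cup\{v_j\}\le S_j$ and the sets $S_j\setminus S$ are pairwise disjoint. Let $S^*$ be the union of the $S_j$, with the additional block $V=\{v_1,\dots,v_8\}$. Each $v_j$ is above all of $S$, so we can order $S^*$ by extending the given orders, with $v_1<\dots<v_8$. One obtains $S^*$ from $S_j$ by attaching $V$ at $v_j$ and then building the other $S_{j'}$. Thus $S^*$ is a forest and $S_j\le S^*$ for all $j$.

By the choice of the triple for $o$, we can compose the marking of each $o_j$ with an element of $G$ so that the resulting markings agree with that of $o$ on $S$, and $v_1,\dots,v_8$ receive the marks
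\[ b_1^o,\ b_1^o,\ b_2^o,\ b_2^o,\ b_3^o,\ b_3^o,\ b_3^o,\ b_3^o. \]
Their union is a marking of $S^*$. Keeping all the words, we obtain an approximation $o^*$, and the inclusions are morphisms $o_j\to o^*$.

For $\eta\in\Omega_{S^*}$, let $e_j(\eta)$ be the last coordinate of $\iota_j(\eta\res S_j)$, and put
\[ \iota^*(\eta)=\big(\iota(\eta\res S),\ \eta\res V,\ e_1(\eta),\dots,e_8(\eta)\big). \]
Since $(o_j,\iota_j)$ $\rho$-extends $a^{w_j}$, the approximation $o^*$ guarantees
\begin{equation}\label{eq:projection}
\iota_j(\eta\res S_j)=\big(\iota(\eta\res S),\eta^{v_j},e_j(\eta)\big)=\pi_j(\iota^*(\eta)).
\end{equation}

\begin{claim}
The pair $(o^*,\iota^*)$ is a chart, and it guarantees $\iota^*(\eta)\in O$.
\end{claim}

\begin{claimproof}
Let $m$ be large, let $\varepsilon$ be a pattern, and let $\eta\in N_m(o^*,\varepsilon)$ be generic. We know that $\iota(\eta\res S)\in O_0$, that $e_j(\eta)\in[t_j]$, and that $\eta^{v_j}\in[s_j]$. For $n\le r<n'$, the map $\eta_r$ takes different values at $v_7$ and $v_8$. For $n'\le r<m$, it agrees with $\varepsilon$ on $v_1,\dots,v_6$, where $\varepsilon$ is nonconstant. For $r\ge m$ it is proper. Hence $\eta\res V\in N$ and $\iota^*(\eta)\in O$.

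As $(o_j,\iota_j)$ is a chart, \eqref{eq:projection} shows that $\eta\res S_j\in L[\iota^*(\eta)]$ for every $j$. So $L[\iota^*(\eta)]=L[\eta]$.

It remains to check genericity. For $0\le j\le8$ put
\[ M_j=L[\eta\res(S\cup V\cup S_1\cup\dots\cup S_j)]. \]
The point $\eta\res V$ is generic over $L[\eta\res S]$, so the first two coordinates of $\iota^*(\eta)$ form a generic point, which lies in $M_0$. Let $j\ge1$ and $M'=L[\eta\res(S\cup\{v_j\})]$. By~\eqref{eq:projection}, and since $\iota(\eta\res S)$ generates $L[\eta\res S]$, the real $e_j(\eta)$ is generic over $M'$. By~\eqref{eq:product}, $L[\eta\res S_j]=M'[y]$ for a point $y$ which is generic over $M_{j-1}$. So (C4) shows that $e_j(\eta)$ is generic over $M_{j-1}$, which contains all earlier coordinates of $\iota^*(\eta)$. By the product lemma, $\iota^*(\eta)$ is generic.
\end{claimproof}

By~\eqref{eq:projection}, this chart belongs to $A_j^{\pi_j}$ for every $j$, as Step II required.
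\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{thm:main}
If $\ZF$ is consistent, then so is $\ZF+\DC+\neg\Uf$ together with the following statement: for every problem $K\in L$, all admissible instances of $K$ in $L(\RR)$ have solutions if and only if $K$ is not hard.
\end{thm}

\begin{proof}
This holds in $W[H]$, by Lemma~\ref{lem:closed}, Proposition~\ref{prop:solve}, Theorem~\ref{thm:no-uf} and Theorem~\ref{thm:hard}(2).
\end{proof}

\begin{cor}\label{cor:law}
Let $K$ be given by an arithmetic definition which, provably in $\ZF$, defines a problem. The following are equivalent.
\begin{enumerate}
\item $\ZF$ proves that $K$ is hard.
\item $\ZF$ proves that solvability of all admissible Borel instances implies $\Uf$.
\item $\ZF+\DC$ proves that solvability of all admissible instances in $L(\RR)$ implies $\Uf$.
\end{enumerate}
If they hold, then $\ZF$ proves that $\Comp(K)$ is equivalent to $\BPI$.
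\end{cor}

\begin{proof}
Theorem~\ref{thm:hard} gives (1)$\Rightarrow$(2) and the last assertion, and (2)$\Rightarrow$(3) is immediate. Under (3), $\ZF$ proves that $K$ is forced to be hard in $W[H]$. Since hardness is arithmetic, (1) follows.
\end{proof}

\begin{cor}\label{cor:applications}
The following hold in $W[H]$.
\begin{enumerate}
\item Every preorder in $L(\RR)$, and in particular every projective preorder, has a classwise prelinearization.
\item Compactness holds for the instances in $L(\RR)$ of linear inequalities, and of exactly those finite templates which have a cyclic polymorphism.
\item If $\mathrm P\ne\mathrm{NP}$, compactness holds for the instances in $L(\RR)$ of every problem $(T,\cC)\in L$ for which a polynomial-time algorithm separates $\cC$ from the finite unsolvable instances.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:examples} and Theorem~\ref{thm:hard}(3).
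\end{proof}

The last item covers, for example, all the tractable languages of order constraints in the classification of Bodirsky and K\'ara~\cite{bodirsky-kara}.

\section{Outlook}

Lemma~\ref{lem:coherent} relies on the instance being definable in $W$, and it says nothing about instances built from the generic filter.

\begin{quest}
If $K$ is not hard, is the full principle $\Comp(K)$ consistent with $\ZF+\DC+\neg\Uf$?
\end{quest}

For finite templates, Proposition~\ref{prop:examples} turns hardness into an algebraic condition. Barto and Pinsker~\cite{barto-pinsker} provide a natural candidate in the infinite case.

\begin{quest}
Is the problem of an $\omega$-categorical model-complete core hard exactly when the core has no pseudo-Siggers polymorphism?
\end{quest}

Question~1 of~\cite{fs} also asks about Hamel bases and about new sets of ordinals over the Solovay model. We have not addressed these parts.

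\begin{quest}
Does Theorem~\ref{thm:main} have a counterpart in a balanced extension of the Solovay model?
\end{quest}

\end{document}
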